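\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\Roman{enumi}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}_q}
\newcommand{\B}{\mathcal{B}_S}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Ht}{\mathbf{H}_2(\mathcal{T})}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[Realization of multiscale Schur multipliers]
{Realization of Schur multipliers on a homogeneous tree: a proof without kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 93B28; Secondary: 47A48, 05C05.}
\keywords{system realization, homogeneous tree, de Branges -- Rovnyak space.}

\begin{abstract}
Alpay, Dijksma and Volok showed that a causal contraction on the $\ell_2$ space of a homogeneous tree has a backward shift realization in its de Branges -- Rovnyak space. We give a short proof of this theorem, based on one identity between two row operators. It requires neither point evaluations nor reproducing kernels, and it produces the realization itself rather than its adjoint. We also give direct proofs of the input-state-output equations and of the converse theorem.
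\end{abstract}
\maketitle

\section{Introduction}\label{s1}

The subject of this note is the class of causal contractions on $\ell_2(\T)$, where $\T$ is a homogeneous tree of order $q\geq1$. These operators, called Schur multipliers, describe dissipative multiscale systems; for the stationary theory of such systems see \cite{BNW}, \cite{AV}. The main theorem of Alpay, Dijksma and Volok \cite[Theorem 6.7]{ADV} realizes an arbitrary Schur multiplier, stationary or not, by backward shifts in a de Branges -- Rovnyak space. Our aim is a simpler proof of that theorem.

The idea is easiest to describe for a Schur function $s$ in the unit disk. Its de Branges -- Rovnyak space $\HH(s)$ carries the coisometric realization of \cite{dBR}, which sends $(f,d)\in\HH(s)\oplus\mathbb{C}$ to the pair $(g,e)\in\HH(s)\oplus\mathbb{C}$ determined by
\begin{equation}\label{classical}
f(z)+s(z)d=zg(z)+e.
\end{equation}
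The two sides of \eqref{classical} correspond to two decompositions of one space,
\[
\HH(s)+s\,\mathbb{C}=\HH(zs)=z\HH(s)+\mathbb{C}.
\]
Both are instances of the rule $\HH(T_1T_2)=\HH(T_1)+T_1\HH(T_2)$ for products of contractions; see \cite[Chapter I]{Sarason}. Behind them is only the fact that multiplication by $s$ commutes with multiplication by $z$.

In the time-varying case $q=1$ the Hardy space gives way to the triangular Hilbert -- Schmidt operators; realizations in that setting were obtained in \cite{AP}, \cite{ABP}. For general $q$, the proof in \cite{ADV}, which is the only one known to us, goes through function theory. It sets up a point evaluation at $q$-tuples of operators, proves a product rule, a uniqueness theorem and a Cauchy formula for it, and deduces that the kernel functions span a dense subspace of the state space. The adjoint of the realization is then defined on these functions and extended by means of an inner product computation, after which it remains to identify the operator obtained.

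We bypass these steps by solving the analogue of \eqref{classical} directly. A Schur multiplier acts on Hilbert -- Schmidt operators from the left and a shift acts from the right, so the two commute. This gives the identity \eqref{gram} below, from which Douglas' lemma yields at once the invariance of the state space, the formulae for the realization and its metric property.

The tools are classical. The treatment of de Branges -- Rovnyak spaces as operator ranges, by means of the lemma of \cite{Douglas}, can be found in \cite{Sarason}, \cite[Section 3]{BB} and \cite{Timotin}. The lemma is an operator form of the ``lurking isometry'' argument used in \cite{ADV}, and the cancellation in \eqref{gram} also occurs within the computation there. The observability operator in our last section is a standard device of system theory. What we add is the observation that these tools suffice on the tree, with no function theory. Everything we use beyond elementary Hilbert space theory is proved below.

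Sections \ref{s2} and \ref{s3} fix the setting. Section \ref{s4} contains the main theorem and the system equations \cite[Theorem 6.9]{ADV}. Section \ref{s5}, on which nothing earlier depends, proves the converse \cite[Theorem 6.8]{ADV}. The characterization of Schur multipliers by positive kernels \cite[Theorem 6.2]{ADV} is neither used nor reproved. Numbered references to \cite{ADV} follow the arXiv version.

\section{Causal operators and constants}\label{s2}

Every node $t$ of $\T$ has $q+1$ neighbours. Once a boundary point of $\T$ is fixed, one neighbour lies in its direction, and the others are labelled $t\alpha_1,\dots,t\alpha_q$. Choose a level function $h:\T\to\mathbb{Z}$ with $h(t\alpha_j)=h(t)+1$. The relations $s\preceq t$ and $s\asymp t$ of \cite{ADV} mean $h(s)\le h(t)$ and $h(s)=h(t)$, respectively.

Let $\F$ be the set of words in $\alpha_1,\dots,\alpha_q$, including the empty word $\emptyset$, and let $|w|$ be the length of $w$. A word acts on $\ell_2(\T)$ by $(wf)(t)=f(tw)$, so that $w^*\chi_t=\chi_{tw}$ on the standard basis. For each $n$, every node has a unique representation $tw$ with $|w|=n$. Hence
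\begin{equation}\label{cuntz}
ww^*=I,\qquad\sum_{|w|=n}w^*w=I.
\end{equation}

Let $P_m$ be the orthogonal projection onto the functions supported on level $m$. The $n$-th \emph{diagonal} of a bounded operator $X$ on $\ell_2(\T)$ is the strong sum
\[
X_{(n)}=\sum_{m\in\mathbb{Z}}P_{m+n}XP_m,\qquad\|X_{(n)}\|\le\|X\|.
\]
We say that $X$ has \emph{degree} $n$ if $X=X_{(n)}$. Thus $w^*$ has degree $|w|$ and $w$ has degree $-|w|$. If $Z$ has degree $k$, then
\begin{equation}\label{degree}
(XZ)_{(n+k)}=X_{(n)}Z,\qquad(ZX)_{(n+k)}=ZX_{(n)}.
\end{equation}

\begin{definition}
A bounded operator $S$ is \emph{causal} if $S_{(n)}=0$ for $n<0$; equivalently, for each $m$ it preserves the space of functions vanishing on all levels $\le m$. A causal contraction is a \emph{Schur multiplier}. The operators of degree $0$ are the \emph{constants}; they form a $*$-algebra $\C$.
\end{definition}

The \emph{coefficients} of a causal operator $S$ are the constants
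\begin{equation}\label{coef}
S_{[w]}=wS_{(|w|)},\qquad w\in\F.
\end{equation}
By \eqref{cuntz}, $S_{(n)}=\sum_{|w|=n}w^*S_{[w]}$, and at a given node only one word of each length contributes. Therefore
\[
\sum_{w}|(w^*S_{[w]}f)(t)|=\sum_n|(S_{(n)}f)(t)|\le\sum_{r\in\T}|(S\chi_r)(t)f(r)|<\infty
\]
by the Cauchy -- Schwarz inequality, and $S=\sum_ww^*S_{[w]}$ with pointwise absolute convergence. Any such expansion with constant coefficients satisfies $(S_{[w]}\chi_r)(t)=(S\chi_r)(tw)$ for $h(t)=h(r)$. So it is unique, and \eqref{coef} agrees with the definition in \cite{ADV}. The value $S^\wedge(0)$ in the notation of that paper is $S_{(0)}$.

\section{The space of causal Hilbert -- Schmidt operators}\label{s3}

Let $\Ht$ be the Hilbert space of causal Hilbert -- Schmidt operators and $\C_2$ its closed subspace of constants. The norm $\|F\|_2$ is the $\ell_2$ norm of the matrix of $F$, so $F=\sum_{n\ge0}F_{(n)}$ is an orthogonal expansion. The inclusion $J:\C_2\to\Ht$ has the adjoint $J^*F=F_{(0)}$.

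A causal operator $S$ acts on $\Ht$ by $M_SF=SF$ and by $\hat M_SF=FS$, both of norm at most $\|S\|$. Left multiplications commute with right multiplications. For $c\in\C$ we have $M_c^*=M_{c^*}$ and $\hat M_c^*=\hat M_{c^*}$.

Put $R_j=\hat M_{\alpha_j^*}$. Then $R_j^*F$ is the causal part of $F\alpha_j$, namely $(F-F_{(0)})\alpha_j$. Since $\alpha_j\alpha_j^*=I$, we obtain
\begin{equation}\label{shift}
R_jR_j^*+JJ^*=I,\qquad M_SR_j=R_jM_S.
\end{equation}

\begin{definition}
A Hilbert space $\HH$ whose elements belong to $\Ht$ is \emph{right $\C$-invariant} if, for each $c\in\C$, the map $\hat M_c:F\mapsto Fc$ is an operator on $\HH$ of norm at most $\|c\|$, with adjoint $\hat M_{c^*}$.
\end{definition}

On such a space $\hat M_{\alpha_j^*\alpha_j}$ is an orthogonal projection, because $\alpha_j^*\alpha_j$ is an orthogonal projection belonging to $\C$.

\section{Schur multipliers and de Branges -- Rovnyak spaces}\label{s4}

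\begin{definition}
For a Schur multiplier $S$ put $\B=I-M_SM_S^*$. The \emph{de Branges -- Rovnyak space} $\HH(S)$ is the range of $\sqrt{\B}$, normed so that $\sqrt{\B}$ maps $(\ker\B)^\perp$ unitarily onto it.
\end{definition}

Two facts follow from the definition. First, the inclusion $\iota:\HH(S)\to\Ht$ is contractive and
\begin{equation}\label{iota}
\iota\iota^*=\B.
\end{equation}
Indeed, $\sqrt{\B}=\iota\Gamma$ with a coisometry $\Gamma:\Ht\to\HH(S)$. Second, $\HH(S)$ is right $\C$-invariant. For $\hat M_c$ and its adjoint commute with $M_S$, hence with $\sqrt{\B}$. So $(\ker\B)^\perp$ reduces $\hat M_c$, and $\Gamma$ carries the restriction of $\hat M_c$ unitarily to right multiplication by $c$ on $\HH(S)$.

We can now state the main theorem of \cite{ADV}.

\begin{theorem}\label{main}
Given a Schur multiplier $S$, define for $F\in\HH(S)$, $d\in\C_2$ and $1\le j\le q$
\begin{equation}\label{abcd}
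\begin{aligned}
A_jF&=(F-F_{(0)})\alpha_j,&\qquad B_jd&=(S-S_{(0)})d\alpha_j,\\
CF&=F_{(0)},& Dd&=S_{(0)}d.
\end{aligned}
\end{equation}
\begin{enumerate}
\item The operators $A_j$ and $B_j$ take values in $\HH(S)$. The matrix
$V_j=\left(\begin{smallmatrix}A_j&B_j\\C&D\end{smallmatrix}\right)$
is a bounded operator on $\HH(S)\oplus\C_2$, and
\begin{equation}\label{coiso}
V_jV_j^*=\begin{pmatrix}\hat M_{\alpha_j^*\alpha_j}&0\\0&I\end{pmatrix}.
\end{equation}
\item For all $c\in\C$ and $1\le j,\ell\le q$,
\begin{align}
A_\ell F&=(A_jF)\alpha_j^*\alpha_\ell,& B_\ell d&=(B_jd)\alpha_j^*\alpha_\ell,\label{rel1}\\
A_j(Fc)&=(A_jF)\alpha_j^*c\alpha_j,& B_j(dc)&=(B_jd)\alpha_j^*c\alpha_j,\label{rel2}\\
C(Fc)&=(CF)c,& D(dc)&=(Dd)c.\label{rel3}
\end{align}
\item For $v=\alpha_{i_1}\cdots\alpha_{i_k}$ write $A^v=A_{i_k}\cdots A_{i_1}$, with $A^\emptyset=I$. Then $S_{[\emptyset]}d=Dd$ and, for every $j$,
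\[
S_{[w]}d=w(CA^vB_jd)v^*\alpha_j^*\qquad\text{whenever }|w|=|v|+1.
\]
\end{enumerate}
\end{theorem}

The proof rests on the equality case of Douglas' lemma \cite{Douglas}.

\begin{lemma}\label{douglas}
Let $\Phi,\Psi$ be bounded Hilbert space operators with a common target space, such that $\Phi\Phi^*=\Psi\Psi^*$. Then $\Phi=\Psi V$ for a partial isometry $V$ with initial space $(\ker\Phi)^\perp$ and final space $(\ker\Psi)^\perp$.
\end{lemma}

\begin{proof}
Since $\|\Phi^*x\|=\|\Psi^*x\|$, the rule $V\Phi^*x=\Psi^*x$ extends to a unitary map of $(\ker\Phi)^\perp$ onto $(\ker\Psi)^\perp$. Put $V=0$ on $\ker\Phi$. The operators $\Psi V$ and $\Phi$ agree on $\ran\Phi^*$ and on $\ker\Phi$, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(I) Write $M=M_S$, $R=R_j$, and define $\Phi,\Psi:\HH(S)\oplus\C_2\to\Ht$ by
\[
\Phi(F,d)=F+Sd,\qquad\Psi(G,e)=G\alpha_j^*+e.
\]
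As rows, $\Phi=\begin{pmatrix}\iota&MJ\end{pmatrix}$ and $\Psi=\begin{pmatrix}R\iota&J\end{pmatrix}$. By \eqref{shift} and \eqref{iota},
\begin{equation}\label{gram}
\begin{aligned}
\Phi\Phi^*&=I-MM^*+M(I-RR^*)M^*=I-(MR)(MR)^*,\\
\Psi\Psi^*&=R(I-MM^*)R^*+I-RR^*=I-(RM)(RM)^*.
\end{aligned}
\end{equation}
These are equal, so Lemma \ref{douglas} gives a partial isometry $V$ on $\HH(S)\oplus\C_2$ with $\Psi V=\Phi$ and with final space $(\ker\Psi)^\perp$.

The zeroth diagonal of $\Psi(G,e)$ is $e$. Thus $\Psi(G,e)=0$ exactly when $e=0$ and $G\alpha_j^*\alpha_j=0$. In other words, $\Psi$ has the same kernel as the orthogonal projection on the right of \eqref{coiso}, and so that projection is $VV^*$.

Now let $(G,e)=V(F,d)$. Then $G=G\alpha_j^*\alpha_j$ and
\begin{equation}\label{step}
F+Sd=G\alpha_j^*+e.
\end{equation}
Taking the zeroth diagonal gives $e=CF+Dd$. Multiplying by $\alpha_j$ on the right gives $G=(F+Sd-e)\alpha_j=A_jF+B_jd$. Hence $V_j=V$, which proves (I).

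(II) Since $\alpha_j\alpha_j^*=I$, we have $(A_jF)\alpha_j^*=F-F_{(0)}$ and $(B_jd)\alpha_j^*=(S-S_{(0)})d$. Together with $(Fc)_{(0)}=F_{(0)}c$, this gives all six relations.

(III) The case $w=\emptyset$ is the definition of $D$. By \eqref{degree}, for $n\ge0$,
\[
(A_iF)_{(n)}=F_{(n+1)}\alpha_i,\qquad(B_jd)_{(n)}=S_{(n+1)}d\alpha_j.
\]
Therefore $CA^vB_jd=S_{(|v|+1)}d\alpha_jv$. Multiply by $v^*\alpha_j^*$ on the right and by $w$ on the left, and use \eqref{cuntz} and \eqref{coef}.
\end{proof}

Equation \eqref{step} is one step of a linear system. Iterating it exhibits $S$ as the transfer operator of that system.

\begin{theorem}\label{system}
In the setting of Theorem \ref{main}, let $U\in\Ht$ and $Y=SU$. Define inputs $u_v\in\C_2$ and states $x_v\in\HH(S)$ by
\[
u_v=\sum_{|w|=|v|}w^*U_{[w]}v,\qquad x_\emptyset=0,\qquad x_{v\alpha_j}=A_jx_v+B_ju_v.
\]
Then $Y_{[w]}=w(Cx_v+Du_v)v^*$ whenever $|v|=|w|$.
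\end{theorem}

\begin{proof}
Put $W_n=S\sum_{k<n}U_{(k)}$. We show by induction on $n=|v|$ that $x_vv^*$ is the sum of the diagonals of $W_n$ of degree $\ge n$. For $n=0$ both vanish. Assume this for $v$. Since $u_vv^*=U_{(n)}$, the operator $(x_v+Su_v)v^*$ is the sum of the diagonals of $W_{n+1}$ of degree $\ge n$. By \eqref{step} it equals
\[
(Cx_v+Du_v)v^*+x_{v\alpha_j}(v\alpha_j)^*.
\]
The first term has degree $n$, and the second has only diagonals of degree $>n$. This completes the induction. It also shows that $(Cx_v+Du_v)v^*=(W_{n+1})_{(n)}=Y_{(n)}$, and \eqref{coef} finishes the proof.
\end{proof}

\section{The converse theorem}\label{s5}

One assertion of the converse is phrased in terms of point evaluation, so we recall the notation. Let $\mathbb{B}(\T)$ be the set of $c=(c_1,\dots,c_q)\in\C^q$ for which the operator $c\alpha=\sum_ic_i\alpha_i$, of degree $-1$, has spectral radius less than $1$. For such $c$ and for causal $S$ put
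\[
S^\wedge(c)=\sum_{n\ge0}(c\alpha)^nS_{(n)}\in\C,\qquad
K_\wedge^c=\sum_{n\ge0}(c\alpha)^{*n},\qquad
K_S^c=(I-SS^\wedge(c)^*)K_\wedge^c.
\]
The series converge absolutely in operator norm.

\begin{theorem}\label{converse}
Let $\HH\subset\Ht$ be a right $\C$-invariant Hilbert space. Suppose that, for one index $j$, a bounded operator $V_j=\left(\begin{smallmatrix}A_j&B_j\\C&D\end{smallmatrix}\right)$ on $\HH\oplus\C_2$ satisfies \eqref{coiso}, \eqref{rel2} and \eqref{rel3}.
\begin{enumerate}
\item There is a Schur multiplier $S$ whose coefficients are determined by
\[
S_{[\emptyset]}d=Dd,\qquad S_{[w]}d=w(CA_j^{n-1}B_jd)\alpha_j^{*n}\qquad(|w|=n\ge1,\ d\in\C_2).
\]
\item For $c\in\mathbb{B}(\T)$ the series $E_cF=\sum_{n\ge0}(c\alpha)^n(CA_j^nF)\alpha_j^{*n}$ converges absolutely in $\C_2$ and defines a bounded operator $E_c:\HH\to\C_2$. Moreover,
\[
(K_S^b)^\wedge(c)k=E_cE_b^*k\qquad(b,c\in\mathbb{B}(\T),\ k\in\C_2).
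\]
\item If $A_j$ and $C$ are given by \eqref{abcd}, then $\HH=\HH(S)$ with equal norms.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $a=\alpha_j$, $A=A_j$, $B=B_j$ and $R=R_j$.

(I) By \eqref{coiso}, $V_j$ is a contraction. Hence $\|CF\|_2^2\le\|F\|_{\HH}^2-\|AF\|_{\HH}^2$, and so $\sum_n\|CA^nF\|_2^2\le\|F\|_{\HH}^2$. Define bounded operators $\Ob:\HH\to\Ht$ and $\Theta:\C_2\to\Ht$ by
\[
\Ob F=\sum_{n\ge0}(CA^nF)a^{*n},\qquad\Theta=JD+R\Ob B.
\]
The series converges because its $n$-th term has degree $n$, so that the terms are orthogonal. Iterating \eqref{rel2} gives $A^n(Fc)=(A^nF)a^{*n}ca^n$ for $c\in\C$. With \eqref{rel2}, \eqref{rel3} and $aa^*=I$, this yields
\[
\Ob(Fc)=(\Ob F)c,\qquad\Theta(dc)=(\Theta d)c.
\]
In particular $R\Ob\hat M_{a^*a}=R\Ob$. By construction,
\[
\begin{pmatrix}\Ob&\Theta\end{pmatrix}=\begin{pmatrix}R\Ob&J\end{pmatrix}V_j,
\]
so \eqref{coiso} gives $\Ob\Ob^*+\Theta\Theta^*=R\Ob\Ob^*R^*+JJ^*$. By \eqref{shift}, the operator $\Delta=I-\Ob\Ob^*$ therefore satisfies $\Delta=\Theta\Theta^*+R\Delta R^*$. Since $\|R^{*n}F\|_2^2=\sum_{k\ge n}\|F_{(k)}\|_2^2\to0$, iteration gives, with strong convergence,
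\begin{equation}\label{stein}
\sum_{n\ge0}R^n\Theta\Theta^*R^{*n}=I-\Ob\Ob^*\le I.
\end{equation}
Thus the row $\begin{pmatrix}\Theta&R\Theta&R^2\Theta&\cdots\end{pmatrix}$ is a contraction.

Let $e_{t,r}=\langle\,\cdot\,,\chi_r\rangle\chi_t$, and define $S$ on finitely supported functions by $S\chi_t=(\Theta e_{t,t})\chi_t$. If $h(t)=h(r)$, then $\Theta e_{t,r}=(\Theta e_{t,t})e_{t,r}=Se_{t,r}$. Hence $\Theta d=Sd$ for every constant $d$ with finitely many non-zero matrix entries.

Given a finitely supported $f$, choose a node $r$ at a level below its support and put $U=\langle\,\cdot\,,\chi_r\rangle f\in\Ht$. Then $U$ is a finite sum $\sum_nd_na^{*n}$, where the constants $d_n=U_{(n)}a^n$ have finitely many non-zero entries. Consequently
\[
\|Sf\|^2=\|SU\|_2^2=\Big\|\sum_nR^n\Theta d_n\Big\|_2^2\le\sum_n\|d_n\|_2^2=\|U\|_2^2=\|f\|^2.
\]
So $S$ extends to a contraction, which is causal because each $\Theta e_{t,t}$ is. By continuity $\Theta d=Sd$ for all $d\in\C_2$. Comparing diagonals and using \eqref{coef}, we obtain (I).

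Since $R^nJJ^*R^{*n}F=F_{(n)}$ and $\Theta=M_SJ$, the sum in \eqref{stein} equals $M_SM_S^*$. Thus
\begin{equation}\label{obs}
\Ob\Ob^*=\B.
\end{equation}

(II) As $\sum_n\|(c\alpha)^n\|<\infty$, the series for $\varepsilon_cF=F^\wedge(c)$ converges absolutely in $\C_2$ and defines a bounded operator $\varepsilon_c:\Ht\to\C_2$. Termwise, we see that $\varepsilon_c^*k=K_\wedge^ck$ and $E_c=\varepsilon_c\Ob$. Moreover,
\[
\varepsilon_c(SF)=\sum_{m,n\ge0}(c\alpha)^{n+m}S_{(m)}F_{(n)}=\varepsilon_c(S^\wedge(c)F).
\]
Taking adjoints gives $M_S^*\varepsilon_c^*k=S^\wedge(c)^*K_\wedge^ck$, that is, $\B\varepsilon_c^*k=K_S^ck$. By \eqref{obs},
\[
E_cE_b^*k=\varepsilon_c\B\varepsilon_b^*k=\varepsilon_c(K_S^bk)=(K_S^b)^\wedge(c)k.
\]

(III) In this case $CA^nF=F_{(n)}a^n$, so $\Ob$ is the inclusion of $\HH$ in $\Ht$. By \eqref{iota} and \eqref{obs}, $\Ob\Ob^*=\iota\iota^*$. Both inclusions are injective, so Lemma \ref{douglas} gives a unitary $V:\HH\to\HH(S)$ with $\iota V=\Ob$. This says that $VF=F$ for all $F\in\HH$.
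\end{proof}

\end{document}
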